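\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Half{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\Mbar{\overline{\mathcal M}}
\def\Pol{{\mathcal P}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Sp{\operatorname{Sp}}
\def\sgn{\operatorname{sgn}}
\def\ord{\operatorname{ord}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[Binary forms and a Sturm bound]{Binary forms and a Sturm bound
on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach binary invariants to every Teichm\"uller modular form, in every
genus.  They come from the leading coefficient of the form along the curves with
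$g$ elliptic tails, whose poles we prove to have order at most $2k/5$ in
weight~$k$.  It follows that a Teichm\"uller modular form is determined by its
Fourier coefficients with exponents at most $k(g+4)/60$.  This gives an explicit
finite test for the vanishing of a Siegel modular form on the Jacobian locus.
We also prove that $2/5$ is best possible for pointed curves of every genus
$g\ge2$, and that the largest order of vanishing per unit weight along this locus
grows like~$g^2$.
\end{abstract}
\maketitle

\section{Introduction}

On the hyperelliptic locus a modular form is a polynomial in the branch points,
and it can be controlled by counting degrees.  We show that degrees can be
counted on the whole moduli space of curves, once a modular form is replaced by
its leading coefficient along the curves with $g$ elliptic tails.  From this we
deduce a Sturm bound for Teichm\"uller modular forms in every genus.  We then
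show that our estimates for the leading coefficient have the right size.

Poor and Yuen \cite{PY} solved the superstring Ansatz of D'Hoker and Phong on the
hyperelliptic locus.  There Igusa's $\rho$-map \cite{Ig} turns modular forms into
binary invariants, and uniqueness holds because an invariant of small degree
cannot vanish on too many reducible curves.  The forms that the Ansatz really
asks for live on the moduli space of all curves with a theta characteristic.
They are Teichm\"uller modular forms, as are the partition functions of
holomorphic vertex operator algebras \cite{CC}.  A basic question about such a
form is how much of its expansion determines it.

For Siegel modular forms the question has explicit answers, see
\cite{PY2} and \cite{RR}, but these do not tell when a nontrivial form vanishes on
the Jacobian locus.  Ichikawa \cite{Ich1}, \cite{Ich2} developed the Fourier
expansion of Teichm\"uller modular forms, and characterized vanishing on the
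Jacobian locus by an infinite system of linear relations.  Bounds for the slope
of $\Mbar_g$ control the order along the divisor of irreducible nodal curves.
Pandharipande \cite{Pa} showed that this order is at most $k(g+4)/60$ in
weight~$k$.  Bakker and Grushevsky \cite{BG} recently showed that its supremum per
unit weight grows like $(\log g)^2$.  A slope bound concerns one node, however,
and leaves a coefficient that depends on $3g-4$ moduli.  We obtain
Pandharipande's number for all $g$ nodes at once.  We know of no earlier
explicit bound of this kind valid in every genus.

The locus we use is classical.  Expansion of the periods along it gives
Poincar\'e's asymptotic relations, see \cite{FGSM} and \cite{SB}.  The computation
of Witten's number $1/(24^gg!)$ in \cite[Lemma 4.8]{Fa} also takes place there.
The new point is a bound, independent of the genus and of the order of
vanishing, for the poles that appear when two tails collide.

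We work over $\C$, with integers $g\ge2$ and $k,a\ge0$.  Let $\lambda$ be the
determinant of the Hodge bundle on the stack $\Mbar_{g,1}$ of stable pointed
curves, and let $\psi$ be the cotangent line at the marked point.  Put
$$
T_g(k,a)=H^0(\Mbar_{g,1},\lambda^k\otimes\psi^a),\qquad
T_g(k)=T_g(k,0)=H^0(\Mbar_g,\lambda^k).
$$
The elements of $T_g(k)$ are the Teichm\"uller modular forms of weight~$k$.  Near
an irreducible rational curve with $g$ nodes, trivialize $\lambda$ and choose
coordinates on $\Mbar_g$ that include equations $q_1,\dots,q_g$ for the nodes, for
example the multipliers of a Schottky group.  Then $f=\sum_n c_nq^n$, where the
$c_n$ are functions of the other $2g-3$ coordinates.  We call this a
{\it Fourier expansion\/} of~$f$.

Let $\tau_1,\dots,\tau_g$ lie in the upper half plane, let $z_1,\dots,z_g\in\C$ be
distinct, and let $t\in\C^g$ be small.  Attach the tori $X_i=\C/(\Z+\tau_i\Z)$, with
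coordinates $u_i$, to the sphere $\PP^1$, with coordinate $x$, by the plumbing
$$
u_i\,(x-z_i)=t_i .
$$
Mark the point $x=\infty$ and call the result $C(\tau,z,t)$.  The cycles $1$ and
$\tau_i$ of the $X_i$ give a symplectic homology basis, with normalized
differentials $\omega_1,\dots,\omega_g$.  On this family any $f\in T_g(k,a)$ can be
written
$$
f=f^\flat\cdot(\omega_1\wedge\dots\wedge\omega_g)^k\otimes d(1/x)^a,
\qquad f^\flat=\sum_{h\in\Z_{\ge0}^g}f_h(\tau,z)\,t^h .
$$

\begin{df}
Let $|h|=\sum h_i$, $\Delta=\prod_{i>j}(z_i-z_j)$ and $M=\lfloor 2k/5\rfloor$.  For a
nontrivial $f\in T_g(k,a)$, define
$$
\nu(f)=\min\{|h|: f_h\ne0\},\qquad R(f)=\Delta^M\sum_{|h|=\nu(f)}f_h .
$$
Let $\Pol_g$ be the polynomial ring generated by the $z_i-z_1$, of degree $1$, and
the Eisenstein series $E_4(\tau_i)$ and $E_6(\tau_i)$, of degrees $4$ and $6$.  Let
$\Pol_g(d)^{e}$ be the space of elements of degree $d$ on which $S_g$, permuting the
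pairs $(\tau_i,z_i)$, acts by $\sgn^e$.
\end{df}

We call a polynomial $r(z)$ a {\it binary invariant\/} of weights
$(w_1,\dots,w_g)$ if
$$
r(z_1,\dots,z_g)=r(\gamma z_1,\dots,\gamma z_g)\prod_{i=1}^g(Cz_i+D)^{w_i}
$$
for all $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\SL_2(\C)$.
For equal weights these are the invariants of \cite{PY}.

\begin{thm}[Main Theorem]\label{main}
Let $f\in T_g(k,a)$ be nontrivial and let $d=a+kg+M\binom g2$.
\begin{itemize}
\item[i)] $R(f)$ is a nontrivial element of $\Pol_g(d)^{k+M}$.
\item[ii)] $\nu(f)\le a+M\binom g2$ and $\dim T_g(k,a)\le\dim\Pol_g(d)^{k+M}$.
\item[iii)] If $a=0$, $g\ge3$ and $|h|=\nu(f)$, then $\Delta^Mf_h$ is, as a function
of $z$, a binary invariant of weights $w_i=M(g-1)-2h_i$.
\end{itemize}
\end{thm}

\begin{thm}[Sturm bound]\label{sturm}
Let $g\ge3$ and let $f\in T_g(k)$ be nontrivial.  Every Fourier expansion of $f$
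has a nontrivial coefficient $c_n$ with
$$
n_i\le\frac{k(g+4)}{60}\qquad\text{for all } i .
$$
Moreover, $\dim T_g(k)\le 4^gk^{3g-3}g^{2g-3}$ for all $k\ge1$.
\end{thm}

\begin{thm}[Sharpness]\label{sharp}\leavevmode
\begin{itemize}
\item[i)] Fix $g\ge2$ and let $a>0$.  As $m\to\infty$ through sufficiently divisible
integers, the ratio
$$
\dim T_g(mk,ma)\big/\dim\Pol_g\bigl(ma+mkg(g+4)/5\bigr)^{0}
$$
has a limit.  This limit is $1$ for $k=0$, and is $1-O(k^2/a^2)$ as $k/a\to0$.
\item[ii)] For no $g\ge2$ does Theorem~\ref{main} remain true with a smaller
constant in place of $2/5$.
\item[iii)] Let $\sigma_g$ be the supremum of $\nu(f)/k$ over all $k\ge1$ and all
nontrivial $f\in T_g(k)$.  For all large $g$,
$$
g^2/37\le\sigma_g\le g(g-1)/5 .
$$
\end{itemize}
\end{thm}

By part i), the leading coefficients of the sections of large powers of $\psi$
span almost all symmetric polynomials.  Section~4 treats Siegel modular forms
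and level structures, including the theta group.  We do not determine the
limit of $\sigma_g/g^2$, and we do not claim that the Fourier bound has optimal
order.  For the Ansatz, our results test a candidate; they do not decide
whether one exists.

\section{The Theorem}

We use the following notation and standard facts; see \cite{ACG}, Chapters XI
to XIII.

\begin{itemize}
\item $\Half_g$ is the Siegel upper half space, $\Gamma_g=\Sp_g(\Z)$, and
$[\Gamma_g,k]$ is the space of Siegel modular forms of weight~$k$.
\item $W\subseteq\C^g$ is the set of points with distinct coordinates, and
$\Omega$ is the period matrix of $C(\tau,z,t)$.
\item The family $C(\tau,z,t)$ is defined near $t=0$ in
$\Half_1^g\times W\times\C^g$.  Its map to $\Mbar_{g,1}$ is a submersion, and $t_i$ is
an equation for the $i$th node.  In particular $f\ne0$ implies $f^\flat\ne0$.
\item The family depends on $\tau_i$ through $q_i=\exp(2\pi\sqrt{-1}\,\tau_i)$ and
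extends to $q_i=0$, where $X_i$ becomes nodal.  The map is still a submersion,
$q_i$ is an equation for the new node, and the $\omega_i$ are still a frame of the
Hodge bundle.  Thus $f^\flat$ and $\Omega-\diag(\tau)$ are holomorphic in $(q,z,t)$.
\end{itemize}

\begin{lm}\label{lead}
Let $\iota:Y\to\Mbar$ be a gluing map, where $\Mbar$ is a moduli stack of stable
curves and $Y$ is a product of such stacks.  Let $t_1,\dots,t_r$ be local equations
for the nodes created by $\iota$, and let $N_e$ be the tensor product of the two
cotangent lines at the $e$th node.  Let $f$ be a nontrivial section of a line
bundle $L$ on $\Mbar$.

The largest $\mu$ with $f\in(t_1,\dots,t_r)^\mu$ is the same at all points of $Y$.
For $|h|=\mu$, the coefficient of $t^h$ defines a global section of
$\iota^*L\otimes\bigotimes_eN_e^{h_e}$ on~$Y$.  In a plumbing $uv=t_e$, the
coordinate $t_e$ corresponds to the frame $du\otimes dv$ of $N_e$.
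\end{lm}

\begin{proof}
Locally on $Y$, the map $\iota$ is an embedding onto $t_1=\dots=t_r=0$.  The
vanishing of all coefficients of degree less than $\mu$ is an open and closed
condition by the identity theorem, and $Y$ is connected.  The class of $f$ modulo
$(t_1,\dots,t_r)^{\mu+1}$ is then a section of $\iota^*L$ tensored with the $\mu$th
symmetric power of the conormal bundle.  That bundle is $\bigoplus N_e$, with the
stated frames \cite[XIII.3]{ACG}.
\end{proof}

The next lemma is a case of the variational formulas of Fay \cite{Fay} and
Yamada \cite{Ya}.

\begin{lm}\label{periods}
We have $\Omega_{ii}=\tau_i+O(t)$ and, for $i\ne j$,
$$
\omega_i(\infty)=t_i\bigl(1+O(t)\bigr)\,d(1/x),\qquad
\Omega_{ij}=t_it_j\left(\frac{2\pi\sqrt{-1}}{(z_i-z_j)^2}+O(t)\right).
$$
\end{lm}

\begin{proof}
When $t_i=0$, the form $\omega_i$ is $du_i$ on $X_i$ and is zero elsewhere.  This
gives $\Omega_{ii}$.  In the $i$th neck put $v=x-z_i$ and write
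$\omega_i=\phi\,du_i/u_i$, with $\phi$ holomorphic in $u_i$, $v$ and the parameters
other than $t_i$.  Since $\phi-u_i$ vanishes on $u_iv=0$, we get
$\omega_i=-t_i(v^{-2}+\chi v^{-1})\,dv$ with $\chi$ holomorphic.  Hence on the sphere
$\omega_i/t_i$ is holomorphic in $t$.  At $t=0$ it differs from $-dx/(x-z_i)^2$ by a
form with at most simple poles at the nodes.  The residues vanish because the
necks are homologous to zero.  So the difference is zero, and this gives
$\omega_i(\infty)$.

In the $j$th neck put $v=x-z_j$.  As $\omega_i$ vanishes on $X_j$ when $t_j=0$, we have
$\omega_i/t_i=\phi_1\,dv=-t_j\phi_1\,du_j/u_j^2$.  Here $\phi_1$ is holomorphic, with value
$-(z_i-z_j)^{-2}$ at the node of the fiber $t=0$.  Thus on $X_j$ the form
$\omega_i/(t_it_j)$ tends to the normalized differential with principal part
$(z_i-z_j)^{-2}du_j/u_j^2$.  Legendre's relation gives its period.
\end{proof}

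\begin{lm}\label{sym}
Let $f\in T_g(k,a)$ be nontrivial and $|h|=\nu(f)$.  Then $f_h$ is a holomorphic
function on $W$ with values in $\bigotimes_i[\Gamma_1,k+h_i]$.  It is invariant under
translations of $z$ and homogeneous of degree $a-\nu(f)$ in $z$.  The group $S_g$
acts on $\sum_{|h|=\nu(f)}f_h$ by $\sgn^k$.
\end{lm}

\begin{proof}
The change of coordinate $x\mapsto cx+c'$ gives
\begin{equation}\label{affine}
f^\flat(\tau,cz+c',ct)=c^af^\flat(\tau,z,t).
\end{equation}
Renumbering the tails multiplies $\omega_1\wedge\dots\wedge\omega_g$ by the sign of the
permutation.  For $\gamma\in\Gamma_1$, replacing $(\tau_i,t_i)$ by
$(\gamma\tau_i,t_i/(C\tau_i+D))$ changes only the homology basis, and so multiplies
$f^\flat$ by $(C\Omega_{ii}+D)^k$.  In the terms of lowest degree we may replace
$\Omega_{ii}$ by $\tau_i$.  Therefore $f_h$ has weight $k+h_i$ in $\tau_i$.  It is
holomorphic at $q_i=0$ because $f^\flat$ is.
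\end{proof}

Let $P(\Omega;v)$ be holomorphic in $\Omega\in\Half_2$ and a homogeneous polynomial of
degree $j$ in $v\in\C^2$.  Writing a prime for the transpose, we say that $P$ is a
modular form of weight $(j,w)$ if
$$
P\bigl(\gamma\Omega;(C\Omega+D)'^{-1}v\bigr)=\det(C\Omega+D)^wP(\Omega;v)
\qquad\text{for all }\gamma\in\Gamma_2 .
$$
The following is a case of a theorem of Freitag \cite{Fr}.  What matters for us is
that $j$ is arbitrary.

\begin{lm}\label{negative}
A modular form of weight $(j,w)$ with $w<0$ is trivial.
\end{lm}

\begin{proof}
For $A\in\GL_2(\Q)$, the function $P(A\Omega A';Av)$ is modular for a congruence
subgroup.  Take $\Omega=\diag(\tau_1,\tau_2)$ and $v=(1,0)'$.  In $\tau_2$ we obtain an
elliptic modular form of weight $w$, holomorphic at the cusps by Koecher's
principle.  It is therefore zero, and by continuity it is zero for all real $A$.
Put $\tau_1=\tau_2=\sqrt{-1}$ and multiply $A$ on the right by rotations.  We find
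$P(\sqrt{-1}\,Y;v)=0$ for all positive definite $Y$ and all real $v$.  Hence $P=0$.
\end{proof}

\begin{prop}\label{two}
For $b\ge0$, every nontrivial $\xi\in T_2(k,b)$ satisfies $\nu(\xi)\le b+2k/5$.
\end{prop}

\begin{proof}
Over $\MM_2$, the section $\xi$ is a family of $b$-differentials with values in
$\lambda^k$.  The hyperelliptic involution acts trivially on $\lambda$, so these
differentials are invariant under it.  An invariant $2b$-differential on a curve
of genus two is a unique form of degree $2b$ in $\omega_1,\omega_2$.  Hence
$$
\xi^2=P(\Omega;\omega_1,\omega_2)\,(\omega_1\wedge\omega_2)^{2k},
$$
where $P$ transforms with weight $(2b,2k)$ and is holomorphic off the
$\Gamma_2$-orbit of the divisor $\Omega_{12}=0$.  It is meromorphic along that divisor
because $\xi$ is algebraic.  Write $P=\Omega_{12}^eP_0$ with $e\in\Z$, where $P_0$ is
holomorphic and not identically zero along $\Omega_{12}=0$.

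By Lemma~\ref{periods}, the terms of lowest degree in $(\xi^\flat)^2$ are
$$
\left(\frac{2\pi\sqrt{-1}\,t_1t_2}{(z_1-z_2)^2}\right)^{e}
P_0\bigl(\diag(\tau_1,\tau_2);t_1,t_2\bigr)\ne0 .
$$
Thus $\nu(\xi)=b+e$, and we are done if $e\le0$.  Igusa's form $\chi_{10}$ of weight
$10$ vanishes doubly on the orbit of $\Omega_{12}=0$ and nowhere else.  So for $e>0$
the quotient $P^2/\chi_{10}^e$ is a nontrivial modular form of weight
$(4b,4k-10e)$.  Lemma~\ref{negative} gives $e\le2k/5$.
\end{proof}

\begin{prop}\label{pole}
Let $f\in T_g(k,a)$ be nontrivial and $|h|=\nu(f)$.  Then $(z_2-z_1)^Mf_h$ extends
holomorphically to the points of $\C^g$ at which $z_1=z_2$ is the only coincidence.
\end{prop}

\begin{proof}
Write $\nu=\nu(f)$.  For $g=2$, Lemma~\ref{sym} shows that $f_h$ is
$(z_2-z_1)^{a-\nu}$ times a function of $\tau$, and Proposition~\ref{two} applies.

Let $g\ge3$.  Build the genus two curve $C(\tau_1,\tau_2,0,1,s_1,s_2)$ on a sphere with
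coordinate $y$.  On a second sphere, with coordinate $x$, attach the tails
$X_3,\dots,X_g$ as before.  Join $y=\infty$ to $x=z_1$ by the plumbing
$$
(1/y)\,(x-z_1)=w .
$$
This is a family of stable pointed curves, defined also at $w=0$, and its map to
$\Mbar_{g,1}$ is a submersion.  For $w\ne0$ we have $x=z_1+wy$.  The curve is then
exactly $C(\tau,z,t)$ with $z_2=z_1+w$, $t_1=ws_1$ and $t_2=ws_2$.  Put
$t^*=(t_3,\dots,t_g)$ and $l^*=(l_3,\dots,l_g)$.  The expression of $f$ on the new
family is a holomorphic function $G$ with
\begin{equation}\label{G}
G=\sum_l w^{l_1+l_2}f_l(\tau,z_1,z_1+w,z_3,\dots,z_g)\,
s_1^{l_1}s_2^{l_2}(t^*)^{l^*}.
\end{equation}

Now expand in the other order, as $G=\sum G_{b,l^*}\,w^b(t^*)^{l^*}$.  Let $\mu$ be
the least value of $b+|l^*|$ with $G_{b,l^*}\ne0$, and fix $(b,l^*)$ attaining it.
The coordinates $w,t_3,\dots,t_g$ are equations for the nodes created by the gluing
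map
$$
\Mbar_{2,1}\times\Mbar_{0,g}\times\Mbar_{1,1}^{\,g-2}\to\Mbar_{g,1}.
$$
By Lemma~\ref{lead}, $G_{b,l^*}$ is the local expression of a global section on
this product.  Fix $z_1,z_3,\dots,z_g$ and $\tau_3,\dots,\tau_g$ so that $G_{b,l^*}$
stays nontrivial.  On the resulting copy of $\Mbar_{2,1}$, the bundle
$\lambda^k\otimes\psi^a$ restricts to $\lambda^k$.  The line $N_e$ is $\psi$ for the node
$w$ and is trivial for the other nodes.  Therefore
$$
G_{b,l^*}=\xi^\flat(\tau_1,\tau_2,0,1,s_1,s_2)
$$
for a nontrivial $\xi\in T_2(k,b)$.

Every term of \eqref{G} has $l_1+l_2+|l^*|\ge\nu$.  With \eqref{affine} this gives
$\nu(\xi)\ge\nu-|l^*|$.  Proposition~\ref{two} now yields $\nu-|l^*|\le b+2k/5$.  Since
$\mu$ and $\nu$ are integers, $\mu\ge\nu-M$.

Finally let $|h|=\nu$.  By the definition of $\mu$, the coefficient
$w^{h_1+h_2}f_h$ in \eqref{G} has order at least $\mu-|h^*|$ in $w$.  So $f_h$ has
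order at least $\mu-\nu\ge-M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $|h|=\nu=\nu(f)$.  By Proposition~\ref{pole} and symmetry, $\Delta^Mf_h$ is
holomorphic on $\C^g$ outside a set of codimension two, and hence everywhere.  By
Lemma~\ref{sym} it is translation invariant and homogeneous.  It is therefore a
polynomial in the $z_i-z_1$, of degree $a-\nu+M\binom g2$.  For $f_h\ne0$ this degree
is nonnegative, which bounds~$\nu$.  The coefficients are modular forms of total
weight $kg+\nu$, so $\Delta^Mf_h$ has degree $d$ in $\Pol_g$.  Different $h$ give
different weights in the $\tau_i$, so $R(f)\ne0$.  Since $\Delta$ is alternating, $S_g$
acts on $R(f)$ by $\sgn^{k+M}$.  This proves i).

Filter $T_g(k,a)$ by the subspaces $F^r=\{f: f_h=0\text{ for }|h|<r\}$.  The linear
map $f\mapsto\Delta^M\sum_{|h|=r}f_h$ embeds $F^r/F^{r+1}$ in the part of
$\Pol_g(d)^{k+M}$ of modular weight $kg+r$.  Summing over $r$ completes ii).

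For iii), the curves $C(\tau,z,t)$ remain stable without the marked point.  Apply
Lemma~\ref{lead} to $\Mbar_{0,g}\times\Mbar_{1,1}^{\,g}\to\Mbar_g$.  It shows that
$f_h\prod(dz_i)^{h_i}$ is invariant under $\SL_2(\C)$, that is,
$$
f_h(\tau,\gamma z)=f_h(\tau,z)\prod_i(Cz_i+D)^{2h_i}.
$$
Combine this with $\Delta(\gamma z)=\Delta(z)\prod_i(Cz_i+D)^{1-g}$.
\end{proof}

\begin{cor}\label{monomial}
Let $g\ge3$ and let $Z_1,\dots,Z_g\subseteq\C$ be disjoint sets, each with
$M(g-1)+1$ elements.  If $f\in T_g(k)$ is nontrivial, then for some $z\in\prod Z_i$
the series $f^\flat$ contains a monomial $t^hq^n$ such that, for all $i$,
\begin{equation}\label{box}
h_i\le\frac{M(g-1)}2,\qquad n_i\le\frac{k+h_i}{12}\le\frac{k(g+4)}{60}.
\end{equation}
\end{cor}

\begin{proof}
Taking $\gamma z=-1/z$ shows that a nontrivial binary invariant has degree at most
$w_i$ in $z_i$.  In particular $w_i\ge0$.  Choose $h$ with $|h|=\nu(f)$ and $f_h\ne0$.
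Theorem~\ref{main}~iii) bounds $h_i$, and shows that $\Delta^Mf_h$ has degree at most
$M(g-1)$ in each $z_i$.  So $f_h$ is nontrivial at some $z\in\prod Z_i$.  Truncation
after $q^{\lfloor w/12\rfloor}$ is injective on $[\Gamma_1,w]$, and a tensor product of
injective linear maps is injective.  This gives $n$.
\end{proof}

\begin{lm}\label{count}
Let $g\ge3$, and suppose that $\nu(f)\le B$ for all nontrivial $f\in T_g(k)$.  Then
$$
\dim T_g(k)\le\bigl(M(g-1)+1\bigr)^{g-3}\sum_h\prod_{i=1}^g\dim[\Gamma_1,k+h_i],
$$
where the sum is over $0\le h_1\le\dots\le h_g\le M(g-1)/2$ with $|h|\le B$.
\end{lm}

\begin{proof}
Use the filtration $F^r$.  By symmetry, a leading coefficient is determined by
the $f_h$ with $h$ nondecreasing.  As $\SL_2(\C)$ is triply transitive, a binary
invariant of given weights is determined by its restriction to
$(z_1,z_2,z_3)=(0,1,2)$.  That restriction has degree at most $M(g-1)$ in each of
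the $g-3$ remaining variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sturm}]
Let $N=\lfloor k(g+4)/60\rfloor$.  The vanishing of $c_n$ for all $n$ with
$\max n_i\le N$ means that $f\in(q_1^{N+1},\dots,q_g^{N+1})$.  This condition does not
depend on the coordinates or on the trivialization.  It makes sense at every
point of $\Mbar_{0,2g}$, by the gluing map to $\Mbar_g$.  It is open and closed
there, by the identity theorem applied to the $c_n$.  Since $\Mbar_{0,2g}$ is
connected, it would hold at the curves $C(\tau,z,t)$ with $q=t=0$.  This contradicts
Corollary~\ref{monomial}.

For $k\ge1$, the sum in Lemma~\ref{count} has at most
$$
\binom{\lfloor kg/5\rfloor+g}{g}\le\bigl(e(1+k/5)\bigr)^g\le(4k)^g
$$
terms.  Each $\dim[\Gamma_1,k+h_i]$ is at most $kg$, and so is $M(g-1)+1$.  The
dimension bound follows.
\end{proof}

\section{Sharpness}

We compare our counts with known intersection numbers.  The classes $\lambda$ and
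$\psi$ are nef on $\Mbar_{g,1}$, and by \cite[Section 3]{Pa},
\begin{equation}\label{witten}
\psi^{3g-2}=\frac1{24^gg!},\qquad
\lambda\,\psi^{3g-3}=\frac{g(g+4)}5\cdot\frac1{24^gg!}.
\end{equation}
On $\Mbar_g$, with boundary $\delta$, the class $\kappa=12\lambda-\delta$ is ample
\cite{ACG}.  By Mirzakhani and Zograf \cite{MZ}, there is a constant $C>0$ such that
the Weil--Petersson volume satisfies
\begin{equation}\label{mz}
V_g=\frac{(2\pi^2\kappa)^{3g-3}}{(3g-3)!}\sim
C\,\frac{(2g-3)!\,(4\pi^2)^{2g-3}}{\sqrt g}\qquad(g\to\infty).
\end{equation}
The stacks $\Mbar_{g,1}$ for $g\ge2$ and $\Mbar_g$ for $g\ge3$ have trivial generic
stabilizer.  So for a nef line bundle $L$ on either one, in dimension $n$,
asymptotic Riemann--Roch on the coarse space gives
$h^0(L^m)=m^nL^n/n!+o(m^n)$ for sufficiently divisible~$m$.

\begin{lm}\label{molien}
Let $g\ge2$ and $n=3g-2$.  For each $e$, as $d\to\infty$,
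$$
\dim\Pol_g(d)^e\sim\frac{d^n}{n!\,24^gg!}.
$$
\end{lm}

\begin{proof}
The graded trace on $\Pol_g$ of a permutation with cycle lengths $\ell$ is
$$
(1-x)\prod_\ell\frac1{(1-x^{\ell})(1-x^{4\ell})(1-x^{6\ell})}.
$$
For the identity, the leading part at $x=1$ is $24^{-g}(1-x)^{-(3g-1)}$, and the
other poles have order at most $2g<3g-1$.  For any other permutation all poles
have order at most $3g-3$.  Average over $S_g$ against $\sgn^e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $n=3g-2$.  By Riemann--Roch and Lemma~\ref{molien}, the limit in i) is
$$
\frac{24^gg!\,(a\psi+k\lambda)^n}{\bigl(a+kg(g+4)/5\bigr)^n}.
$$
By \eqref{witten}, the numerator and the denominator have the same coefficients
of $a^n$ and of $a^{n-1}k$.  This proves i).

Suppose Theorem~\ref{main} held in genus $g$ with $M=\lfloor\beta k\rfloor$.  Applying
it to $T_g(mk,ma)$ and letting $m$ grow, we would get
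$$
24^gg!\,(a\psi+k\lambda)^n\le\Bigl(a+kg+\beta k\binom g2\Bigr)^n
$$
whenever $k/a$ is small.  The coefficients of $a^n$ agree.  Those of $a^{n-1}k$ give
$g(g+4)/5\le g+\beta\binom g2$, that is, $\beta\ge2/5$.  This proves ii).

The upper bound in iii) is part of Theorem~\ref{main}.  For the lower bound, fix
$g\ge3$, apply Lemma~\ref{count} with $B=\sigma_gk$, and let $k\to\infty$.  The weights
$k+h_i$ have sum at most $Sk$, where $S=g+\sigma_g$.  Also $\dim[\Gamma_1,w]$ is
$w/12+O(1)$ for even $w$ and is zero for odd $w$.  So the sum over $h$ is at most
$1+o(1)$ times
$$
\frac1{2^gg!}\int_{w_i\ge0,\ \sum w_i\le Sk}\ \prod_{i=1}^g\frac{w_i}{12}\,dw
=\frac{(Sk)^{2g}}{24^g\,g!\,(2g)!}.
$$
On the other hand, $H^0(\Mbar_g,\kappa^m)$ embeds in $T_g(12m)$.  Comparing the
coefficients of $k^{3g-3}$ gives
$$
\frac{V_g}{(24\pi^2)^{3g-3}}\le
\Bigl(\frac{2g}5\Bigr)^{g-3}\frac{S^{2g}}{24^g\,g!\,(2g)!}.
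$$
Take $g$th roots, and use \eqref{mz} and Stirling's formula.  As $g\to\infty$,
$$
\frac{(2g/e)^2(4\pi^2)^2}{(24\pi^2)^3}\le
\bigl(1+o(1)\bigr)\,\frac{2g}5\cdot\frac{S^2}{24\,(g/e)(2g/e)^2}.
$$
Therefore $\liminf\sigma_g/g^2\ge\sqrt{10}/(3\pi e^{5/2})=0.0275\ldots>1/37$.
\end{proof}

The same comparison with $V_g$ shows that the dimension bound of
Theorem~\ref{sturm} is best possible up to a factor exponential in $g$, for large
and divisible~$k$.

\section{Remarks on the Jacobian Locus and the Ansatz}

A Siegel modular form $F\in[\Gamma_g,k]$ pulls back to an $f\in T_g(k)$ with
$f^\flat=F(\Omega)$.  It vanishes on the Jacobian locus exactly when $f=0$.  The
following is a finite counterpart of Ichikawa's criterion \cite{Ich1}.

\begin{cor}\label{schottky}
Let $g\ge3$ and let $F=\sum_Ta(T)\exp(2\pi\sqrt{-1}\tr(T\Omega))$ lie in
$[\Gamma_g,k]$.  Then $F$ vanishes on the Jacobian locus if and only if the
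coefficient of $t^hq^n$ in $F(\Omega)$ is zero for all $z\in\prod Z_i$ and all $(h,n)$
satisfying \eqref{box}.  These are finitely many linear equations in the $a(T)$ with
$\max T_{ii}\le k(g+4)/60$.

In particular, $F$ vanishes on the Jacobian locus if all these $a(T)$ are zero.  It
also does so if it vanishes on the diagonal matrices to order greater than
$kg(g-1)/10$.
\end{cor}

\begin{proof}
The equivalence is Corollary~\ref{monomial}.  Since $\Omega-\diag(\tau)$ is
holomorphic at $q=0$, the term of index $T$ is divisible by $\prod q_i^{T_{ii}}$.  Only
finitely many semidefinite $T$ have $T_{ii}\le n_i$ for all $i$.  For the last
assertion, Lemma~\ref{periods} shows that order $r$ on the diagonal gives order at
least $2r$ in $t$.  Now apply Theorem~\ref{main}~ii).
\end{proof}

The Ansatz requires forms for the theta group.  Let $\Gamma\subseteq\Gamma_g$ be any
subgroup of finite index $I$.  It defines a connected cover of $\MM_g$.  By a
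Teichm\"uller modular form of weight $k$ for $\Gamma$ we mean a section of $\lambda^k$
on the normalization of $\Mbar_g$ in this cover.  The family $C(\tau,z,t)$ is of
compact type and carries a homology basis, so it has $I$ lifts.  A form thus has
expansions $f^\flat_1,\dots,f^\flat_I$, which are power series in $t$ and in
fractional powers of the $q_i$.  Write $\ord_t$ and $\ord_q$ for the least total
degree in $t$ and in~$q$.

\begin{cor}\label{level}
For $g\ge3$, a nontrivial Teichm\"uller modular form of weight $k$ for $\Gamma$
satisfies
$$
\frac1I\sum_{j=1}^I\ord_tf_j^\flat\le\frac{kg(g-1)}5,\qquad
\frac1I\sum_{j=1}^I\ord_qf_j^\flat\le\frac{kg(g+4)}{60}.
$$
\end{cor}

\begin{proof}
The cover is irreducible, so the norm of the form is a nontrivial element of
$T_g(Ik)$.  Its expansion is $\prod_jf_j^\flat$, and both orders are additive on
products.  Apply Corollary~\ref{monomial}.
\end{proof}

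In the weight of the Ansatz, $k=8$ and $M=3$.  Two candidates in genus $g$ are equal
as soon as all their expansions agree through degree $8g(g-1)/5$ in~$t$.  The
trace of a candidate to level one gives the cosmological constant, and its
vanishing is decided by the coefficients with $n_i\le(3g+13)/24$.

As an illustration we recover two known facts by counting degrees.  Let
$f\in T_g(8)$ be nontrivial and vanish on the irreducible nodal curves.  Its
leading coefficients are cusp forms in each $\tau_i$, so $h_i=4$ or $h_i\ge8$.  For
$g=4$ and $g=5$, the bound \eqref{box} leaves only $h=(4,\dots,4)$.  Hence
$$
R(f)=r(z)\prod_{i=1}^g\eta(\tau_i)^{24},
$$
where $r$ is an alternating binary invariant with all weights equal to $3g-11$.
It is divisible by $\Delta$, which has degree $g-1$ in each variable.  For $g=4$ this
is impossible.  So Schottky's cusp form of weight $8$ vanishes on the Jacobian
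locus.  For $g=5$ we get $r\in\C\Delta$, so $f$ is unique up to a scalar.  This is the
form, found by Grushevsky and Salvati~Manni \cite{GSM}, that governs the
cosmological constant in genus five.

Finally, Carpi and Codogni \cite[Theorem 1.1]{CC} prove that the genus $g$
partition function of a holomorphic vertex operator algebra $V$ of central charge
$c$ is the expansion of an element of $T_g(c/2)$, in a trivialization independent
of~$V$.  Its coefficient of $q^n$ is a sum of correlation functions of states of
conformal weights $n_1,\dots,n_g$.  By Theorem~\ref{sturm}, for $g\ge3$ the whole
partition function is determined by $c$ and the correlation functions of the states
of weight at most $c(g+4)/120$.

\end{document}
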